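\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\tilde{\bm b}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Droplet condensation in Gaussian sojourns]{Droplet Condensation in High-Level Sojourns of Vector-Valued Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bm X$ be a stationary $\R^d$-valued Gaussian field on $\R^n$ with rapidly decaying correlations, and let $S_T$ be the volume of the part of $[0,T)^n$ where $\bm X\ge u\bm b$. We study the event
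\[
 \{S_T\ge aT^n\},\qquad T\to\infty,
\]
for fixed $u$ and $a$. For $n=1$ its rate function is strictly convex at every level, and the excess sojourn is spread evenly over the interval.

For $n\ge2$ and high $u$ there is a first-order phase transition, under a spectral condition that holds for all non-negative covariances. The rate function is exactly affine on an interval of fractions $a$ which tends to $(0,1)$ as $u\to\infty$. Its slope is asymptotically given by the quadratic programme for the integrated covariance. On this interval the conditioned excursion set condenses: up to a small fraction of the volume, it is a macroscopic set with perimeter $O(T^{n-1})$. No Markov property, symmetry or correlation inequality is used.
\end{abstract}

\keywords{Gaussian field; sojourn time; excursion volume; large deviations; first-order phase transition}
\subjclass[2020]{Primary 60G15; secondary 60G60, 60F10, 82B26}
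\maketitle

\section{Introduction}

For a stationary Gaussian field $\bm X:\R^n\to\R^d$, consider the excursion set and the sojourn volume
\begin{equation}\label{eq:def}
 A_T=\{t\in[0,T)^n:\bm X(t)\ge u\bm b\},\qquad S_T=\mes A_T .
\end{equation}
The law of $S_T$ is well understood in two situations. The first, with $T$ fixed and $u\to\infty$, originates in the work of Berman \cite{Berman}. Exact asymptotics are known for scalar fields \cite{DHLM}, for vector-valued fields \cite{DHM}, and, by the recent paper of Ievlev, Novikov and Shashkov \cite{INS}, for a large class of path functionals of vector-valued processes. In the stationary case these results describe one microscopic excursion. Its cost is given by a quadratic programme for the covariance matrix at a point \cite{DHW}.

In the second situation $u$ is fixed and $T\to\infty$. Then $S_T$ collects many weakly dependent small excursions and satisfies a central limit theorem \cite{BST,Pham}.

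Neither theory says how a field manages to stay above a high level on a \emph{positive fraction} of a large domain. It could produce many more small excursions, evenly distributed. It could also lift one macroscopic region and remain nearly typical elsewhere. Large deviation principles for empirical measures of stationary Gaussian sequences and processes are classical \cite{DV,CK,BD}, but their rate functions are implicit and do not decide between these scenarios. Work on persistence and high minima \cite{AMS,FFM,DHN} concerns the event that a whole connecting path or a whole given set lies above the level. Macroscopic profiles are known to appear for fields with non-integrable correlations \cite{BoDe,FFMu}, where the cost is a capacity and is not of volume order. For short-range fields we know of no earlier result on the question.

We show that the answer depends on the dimension of the parameter. The main contributions are the following.
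\begin{enumerate}[(i)]
\item \emph{Rate function.} In every dimension, $\log\E e^{\lambda S_T}=\Lambda(\lambda)T^n+O(T^{n-1})$, and the upper tail of $S_T$ is governed by the Legendre transform $I$ of $\Lambda$. This part is preparatory.
\item \emph{Processes do not condense.} For $n=1$ and every level, $I$ is strictly convex and the excess sojourn is spread uniformly.
\item \emph{Fields have a first-order transition.} For $n\ge2$ and every sufficiently high level, $\Lambda$ has a corner at which its slope jumps from nearly $0$ to nearly $1$. Thus $I$ is exactly affine on most of $(0,1)$. The corner lies at $(1+o(1))\frac{u^2}2\min_{\bm x\ge\bm b}\bm x^\top\Xi^{-1}\bm x$, where $\Xi$ is the integrated covariance.
\item \emph{Droplets.} In this range, the conditioned excursion set is close in volume to a set of perimeter $O(T^{n-1})$.
\end{enumerate}
The results apply to smooth fields, such as the Bargmann--Fock field, and to rough ones.

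Statements (iii) and (iv) are analogous to phase coexistence and phase separation in lattice models \cite{PS,Z,BIV}. Contour methods have been extended to continuous spins and to particle systems \cite{DZ,LMP}; they rest on a fine control of each pure phase, typically by a cluster expansion. Here the dense phase is a non-Markovian field pressed against a hard wall, and we have no expansion for it. There is also no symmetry between the two phases.

The proof keeps the contours of Peierls and Pirogov--Sinai, but never constructs the pure phases. Given a configuration with too many long interfaces, we cut the interfaces out. We then cover space with independent translates of one of the remaining pieces, as in Matheron's dead leaves model \cite{BGR}. Shearer's entropy inequality \cite{CGFS} shows that a piece of \emph{any} shape has at most the bulk free energy, up to the cost of the seams. Seams within one phase are much cheaper than interfaces, and this gives a Peierls bound. Seams are repaired by a small upward Cameron--Martin shift, a form of sprinkling. The one-dimensional argument follows the classical principle that a bounded boundary energy excludes coexistence \cite{BLP}.

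\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the assumptions and the decomposition of the noise. Sections~\ref{sec:one} and~\ref{sec:multi} state the results for processes and for fields, and Section~\ref{sec:ex} gives examples. Appendix~\ref{app:main} deduces the theorems from the patching lemmas of Appendix~\ref{app:aux} and the contour estimate of Appendix~\ref{app:tech}. The last two appendices do not use Appendix~\ref{app:main}.

\medskip
\noindent\textbf{Notation.} Inequalities between vectors are coordinatewise. On the parameter space, $|t|$ is the maximum norm. The norm of $L^2(\R^n;\R^m)$ is $|\cdot|_2$. The side $T$ is an integer, $B_T=[0,T)^n$, and $u\ge1$. The one-sided derivatives of $\Lambda$ are $\Lambda'_\pm$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Class of fields}
Let $\bm W$ be an $\R^m$-valued white noise on $\R^n$ and $\bm b\in\R^d$. We assume:
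\begin{enumerate}
\item[($\mathbf G_1$)] $\bm X=g*\bm W$, where $g:\R^n\to\R^{d\times m}$ and $\int(1+|t|)^r|g(t)|^2dt<\infty$ for all $r$.
\item[($\mathbf G_2$)] With $\mathcal R(t)=\E\bm X(t)\bm X(0)^\top$ and $G=\int g$, the matrix $\Xi=\int\mathcal R(t)\,dt=GG^\top$ is positive definite.
\end{enumerate}
We use a measurable version of $\bm X$. By ($\mathbf G_2$), $\bm X(0)$ has a density, so
\[
 a_0=\P\{\bm X(0)\ge u\bm b\}\in(0,1).
\]

If $\bm b\notin(-\infty,0]^d$, let $\bb$ minimize $\bm x^\top\Xi^{-1}\bm x$ over $\bm x\ge\bm b$, and put
\[
 \bm w=\Xi^{-1}\bb,\qquad \bm v_*=G^\top\bm w,\qquad \lambda_*=\tfrac12\bb^\top\Xi^{-1}\bb>0 .
\]
The Karush--Kuhn--Tucker conditions give
\begin{equation}\label{eq:kkt}
 \bm w\ge\bm0,\qquad G\bm v_*=\bb\ge\bm b,\qquad \bm w^\top\bm b=|\bm v_*|^2=2\lambda_* .
\end{equation}
For the phase transition we also need:
\begin{enumerate}
\item[($\mathbf G_3$)] $\bm b\notin(-\infty,0]^d$, and the Fourier transform of $\rho(t)=\bm w^\top\mathcal R(t)\bm w$ satisfies $\hat\rho(0)-\hat\rho(\xi)\ge c\min\{1,|\xi|^2\}$ for some $c>0$.
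\end{enumerate}
The inequality in ($\mathbf G_3$) holds whenever $\rho\ge0$, because $\hat\rho(0)-\hat\rho(\xi)=\int(1-\cos\xi\cdot t)\rho(t)\,dt$ and $\rho$ is positive near $0$. In particular it holds if all entries of $\mathcal R$ are non-negative.

\subsection{Cells and lifts}
The \emph{cells} are the cubes $Q_k=k+[0,1)^n$, $k\in\Z^n$. We identify $D\subset\Z^n$ with the union of its cells. We write $|D|$ for its cardinality and $|\partial D|$ for the number of nearest-neighbour edges leaving it. Fix
\[
 \eps=\frac1{2n},\qquad p=4n,\qquad p'=p(1+1/\eps).
\]
From now on $\P$ is the law of the rescaled noise $\omega=\bm W/u$. Its restrictions $\omega_k$ to the cells are i.i.d. Put
\[
 \|\omega\|_k^2=\Big|\int_{Q_k}\omega\Big|^2+\int_{\R^n}(1+|t-k|)^{2p'}\,|g*(\omega\one_{Q_k})(t)|^2dt .
\]
By ($\mathbf G_1$), $\|\omega\|_k=|\mathsf T\omega_k|$ for a Hilbert--Schmidt operator $\mathsf T$ on $L^2(Q_0;\R^m)$. Hence this seminorm is finite for white noise, and $\|f\|_k\le C|f\one_{Q_k}|_2$ for functions.

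A \emph{configuration} is a sequence $(\omega_k)$ in a Hilbert extension of $L^2(Q_0;\R^m)$ which carries the white noise and on which $\mathsf T$ is continuous, with $\|\omega\|_k=O(1+|k|)$. For a configuration, $g*\omega=\sum_kg*(\omega\one_{Q_k})$ converges in $L^1_{\rm loc}$. Set
\[
 s_x(\omega)=\mes\{t\in Q_x:g*\omega(t)\ge\bm b\},\qquad S_D=\sum_{x\in D}s_x ,
\]
so that $S_T=S_{B_T}$.

Let $\psi(x)=(1+|x|/\ell)^{-p}$. Call $h:\Z^n\to[0,\infty)$ \emph{slow} if $h_y\ge\psi(x-y)h_x$ for all $x,y$. Sums and maxima of slow functions are slow, and so is $\psi_k=\psi(\cdot-k)$. We regard $h$ as constant on cells. Fix $\bm v\in\R^m$ with $G\bm v=2\cdot\bm1$. For slow $h$ and $t\in Q_x$,
\[
 |g*(h\bm v)(t)-2h_x\bm 1|\le Ch_x\int|g(s)|\big((1+(|s|+1)/\ell)^p-1\big)ds .
\]
We fix $\ell$ so large that consequently
\begin{equation}\label{eq:lift}
 h_x\bm1\le g*(h\bm v)\le3h_x\bm1\quad\text{on }Q_x .
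\end{equation}

For finite $D$, let $c^D_k$ be the sum of $\psi(x-k)$ over those $x$ for which exactly one of $x,k$ lies in $D$. The bounded weights $c_k^D$ decay like the power $-3n$ of the distance to the boundary of $D$. Therefore
\begin{equation}\label{eq:weights}
 \sum_k\big(c_k^D+\sqrt{c^D_k}\big)\le C|\partial D| .
\end{equation}
We put $Y_D(\omega)=\sum_kc^D_k(1+\|\omega\|_k)$.

\subsection{Tilted laws and entropy}
A \emph{profile} is a finitely supported function $\lambda:\Z^n\to[0,\bar\lambda u^2]$, where $\bar\lambda$ is an arbitrary fixed number. Let $Z(\lambda)=\E\exp\sum_x\lambda_xs_x$, and let $\mu_\lambda$ be the corresponding tilted law. For the profile $\lambda\one_{B_T}$ we write $Z_T(\lambda)$ and $\mu_{T,\lambda}$. In Appendices~\ref{app:aux} and~\ref{app:tech}, the constants $c,C$ depend only on $g$, $\bm b$ and $\bar\lambda$.

Let $H(\nu)$ be the relative entropy of a law $\nu$ with respect to $\P$, and $H_D(\nu)$ that of the marginal on $D$. We use four standard facts.
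\begin{enumerate}
\item[(E1)] For bounded $\Phi$, $\log\E[e^\Phi;\mathcal E]=\max\{\E_\nu\Phi-H(\nu):\nu(\mathcal E)=1\}$. The maximum is attained by the normalization of $e^\Phi\one_{\mathcal E}\P$.
\item[(E2)] For finite $D$ there are $H_y\ge0$ with $\sum_{y\in D}H_y=H_D(\nu)$ and $H_{D'}(\nu)\le\sum_{y\in D'}H_y$ for all $D'\subset D$. Indeed, take the terms of the chain rule for some order of $D$; by convexity they decrease when one conditions on fewer cells. In particular, entropy is superadditive over disjoint sets.
\item[(E3)] If $\omega\sim\nu$ and $f\in L^2$, then $\omega+f$ has entropy $H(\nu)+u^2\E_\nu\langle f,\omega\rangle+\frac12u^2|f|_2^2$.
\item[(E4)] (Talagrand \cite{Tal}; see \cite{FU} for infinite dimension.) One can write $\omega=f+\zeta$ on $D$, where $\omega\sim\nu$, $\zeta\sim\P$, $f\in L^2(D;\R^m)$ and $\frac12u^2\E|f|_2^2\le H_D(\nu)$.
\end{enumerate}

\section{The rate function and the one-parameter case}\label{sec:one}

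\begin{theorem}[Rate function]\label{thm:ldp}
Let $n\ge1$ and assume $(\mathbf G_1)$--$(\mathbf G_2)$. There is a convex function $\Lambda$ on $[0,\infty)$ such that, locally uniformly in $\lambda$,
\[
 \log\E e^{\lambda S_T}=\Lambda(\lambda)T^n+O(T^{n-1}).
\]
For every $a\in(a_0,1)$,
\[
 \lim_{T\to\infty}T^{-n}\log\P\{S_T\ge aT^n\}=-I(a),\qquad I(a)=\sup_{\lambda\ge0}\{\lambda a-\Lambda(\lambda)\}.
\]
The function $I$ is finite, positive and strictly increasing on $(a_0,1)$.
\end{theorem}

\begin{theorem}[No condensation for processes]\label{thm:one}
Let $n=1$ and assume $(\mathbf G_1)$--$(\mathbf G_2)$. For every level, $\Lambda$ is differentiable on $(0,\infty)$ and $I$ is strictly convex on $(a_0,1)$. Moreover, for $a\in(a_0,1)$, $s\in(0,1]$ and $\delta>0$,
\[
 \P\big\{|S_{\lfloor sT\rfloor}-asT|>\delta T\ \big|\ S_T\ge aT\big\}\to0 .
\]
\end{theorem}

\noindent Both theorems are proved in Appendix~\ref{app:ldp}.

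\section{The multi-parameter case}\label{sec:multi}

\begin{theorem}[First-order transition]\label{thm:main}
Let $n\ge2$ and assume $(\mathbf G_1)$--$(\mathbf G_3)$. For all sufficiently large $u$ there is $\lambda_c=\lambda_c(u)>0$ at which $\Lambda$ is not differentiable. With $a_\pm=\Lambda'_\pm(\lambda_c)$,
\[
 a_-\to0,\qquad a_+\to1,\qquad \lambda_c\sim\lambda_*u^2,\qquad\Lambda(\lambda_c)=o(u^2),\qquad u\to\infty .
\]
For each such $u$ and every $a\in(a_-,a_+)$,
\[
 \log\P\{S_T\ge aT^n\}=-\big(\lambda_ca-\Lambda(\lambda_c)\big)T^n+O(T^{n-1}),\qquad T\to\infty .
\]
\end{theorem}

The rate is thus affine in $a$ at a fixed finite level, and not only in the limit $u\to\infty$. The next theorem gives the geometric reason.

\begin{definition}
The set $A_T$ is $(\delta,K)$-\emph{condensed} if there is a union of cells $V\subset B_T$ with
\[
 |\partial V|\le KT^{n-1},\qquad\mes(A_T\triangle V)\le\delta T^n .
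\]
\end{definition}

\begin{theorem}[Droplets]\label{thm:drop}
Let $n\ge2$ and assume $(\mathbf G_1)$--$(\mathbf G_3)$. Fix $a\in(0,1)$ and $\delta>0$. For every sufficiently large $u$ there is $K<\infty$ such that, for all large $T$,
\[
 \P\big\{A_T\text{ is }(\delta,K)\text{-condensed}\ \big|\ S_T\ge aT^n\big\}\ge1-e^{-T^{n-1}} .
\]
\end{theorem}

\noindent Both theorems are proved in Appendix~\ref{app:multi}.

\begin{remark}
After rescaling by $T$, the set $V$ has bounded perimeter in the unit cube. The conditioned excursion set therefore nearly fills some macroscopic regions and nearly avoids the rest. By Theorem~\ref{thm:one}, this never happens for $n=1$ when $\delta<\min\{a,1-a\}$. We do not identify the constant in the surface term, the number of droplets or their shape.
\end{remark}

\section{Examples}\label{sec:ex}

In this section the covariances are written with the Euclidean norm.

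\subsection{The Bargmann--Fock field}
Let $d=1$, $b=1$ and $\mathcal R(t)=e^{-|t|^2/2}$. Then $g(t)=(2/\pi)^{n/4}e^{-|t|^2}$ and $\Xi=(2\pi)^{n/2}$, and all assumptions hold. In the plane, the rate function at a high level is affine on most of $(0,1)$, with slope $(1+o(1))u^2/(4\pi)$. The restriction of the same field to a line has a strictly convex rate function at every level.

\subsection{Conjunctions of rough fields}
Let $X_1,\dots,X_d$ be independent with covariances $e^{-c_i|t|^\alpha}$, $0<\alpha<2$, and let $\bm b>\bm0$. For $n=1$ this is the stationary example of \cite{INS}. The spectral densities are isotropic stable densities. Each of their derivatives is bounded by a multiple of the density, so their square roots lie in every Sobolev space and ($\mathbf G_1$) holds. For $n\ge2$, Theorems~\ref{thm:main} and~\ref{thm:drop} apply with
\[
 \lambda_*=\frac{\sum_{i=1}^db_i^2c_i^{n/\alpha}}{2\int_{\R^n}e^{-|t|^\alpha}dt}.
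\]

\subsection{Change of the active coordinates}
Let $Z_1,Z_2$ be independent unit-variance fields as above, with integrated covariances $3s$ and $s$. Take $\bm X=(Z_1+Z_2,Z_1)^\top$ and $\bm b=(1,3/5)^\top$. Then $\mathcal R(0)^{-1}\bm b=(2/5,1/5)^\top$, so both coordinates are active for a microscopic excursion. For $\Xi$ the minimizer is $\bb=(1,3/4)^\top$. The second coordinate is therefore slack for a macroscopic excursion, and $\lambda_*=1/(8s)$.

\appendix

\section{Proofs of the main claims}\label{app:main}

In this appendix the constants may depend on $u$, $a$ and a bound for $\lambda$. Proposition~\ref{prop:surface} gives the first assertion of Theorem~\ref{thm:ldp}. It also shows that every $a\in(a_0,1)$ lies in $[\Lambda'_-(\lambda),\Lambda'_+(\lambda)]$ for some $\lambda>0$. For such a pair, $I(a)=\lambda a-\Lambda(\lambda)$, and for every event $\mathcal E$,
\begin{equation}\label{eq:chernoff}
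 \P\{\mathcal E,\ S_T\ge aT^n\}\le e^{-I(a)T^n+CT^{n-1}}\mu_{T,\lambda}(\mathcal E).
\end{equation}

Let $Q\subset B_T$ be a cube of cells. By Proposition~\ref{prop:surface},
\[
 \log\E_{\mu_{T,\lambda}}e^{tS_Q}=|Q|(\Lambda(\lambda+t)-\Lambda(\lambda))+O(T^{n-1}).
\]
If $\Lambda$ is differentiable at $\lambda>0$, Chebyshev's inequality with small $|t|$ therefore gives, for large $T$,
\begin{equation}\label{eq:lln}
 \mu_{T,\lambda}\big\{\big|S_Q-\Lambda'(\lambda)|Q|\big|>\delta T^n\big\}\le e^{-c(\delta)T^n}.
\end{equation}

\subsection{Corners of $\Lambda$}

\begin{lemma}\label{lem:nocorner}
If $n=1$, then $\Lambda$ is differentiable on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $a_-=\Lambda'_-(\lambda)<a_+=\Lambda'_+(\lambda)$. Pass to a subsequence along which the law of $S_T/T$ under $\mu=\mu_{T,\lambda}$ converges to a law $\pi$.

Fix $s\in(0,1)$ and put $x=\lfloor sT\rfloor$. By Proposition~\ref{prop:surface}, for $t_1,t_2\in\R$ and large $T$, the number $\log\E_\mu e^{(t_1S_x+t_2(S_T-S_x))/T}$ differs by at most $C$ from
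\[
 x\big(\Lambda(\lambda+t_1/T)-\Lambda(\lambda)\big)+(T-x)\big(\Lambda(\lambda+t_2/T)-\Lambda(\lambda)\big).
\]
Here $C$ does not depend on $s,t_1,t_2$. The last expression converges to the support function of the rectangle $[sa_-,sa_+]\times[(1-s)a_-,(1-s)a_+]$.

Hence any limit law of $(S_x,S_T-S_x)/T$ is carried by this rectangle. Taking $t_1=-t_2\to\infty$ shows that it has mass at least $e^{-C}$ at the vertex $(sa_+,(1-s)a_-)$. So $\pi$ has an atom of mass at least $e^{-C}$ at every point of $(a_-,a_+)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $n\ge2$, $\lambda>0$ and $\Lambda'_-(\lambda)<a<\Lambda'_+(\lambda)$. Then, for large $T$,
\[
 \P\{S_T\ge aT^n\}\ge e^{-I(a)T^n-CT^{n-1}} .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_{T,\lambda}$ and fix $\Lambda'_-(\lambda)<a'<a<a''<\Lambda'_+(\lambda)$. With $t=K/T$ and $K$ large, Proposition~\ref{prop:surface} and convexity give
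\[
 \E_\mu e^{t(S_T-a''T^n)}\ge\exp\big\{(K(\Lambda'_+(\lambda)-a'')-C)T^{n-1}\big\}\ge2 .
\]
The left side is at most $1+e^{KT^{n-1}}\mu\{S_T\ge a''T^n\}$. Hence $\mu\{S_T\ge a''T^n\}\ge e^{-CT^{n-1}}$. In the same way, $\mu\{S_T\le a'T^n\}\ge e^{-CT^{n-1}}$.

Let $D_j=B_T\cap\{t_1<j\}$ for $0\le j\le T$. By \eqref{eq:Ytail} and a union bound, if $K_0$ is large, then with $\mu\otimes\mu$-probability at least $e^{-CT^{n-1}}$,
\[
 S_T(\omega)\ge a''T^n,\qquad S_T(\omega')\le a'T^n,\qquad\max_j\,(Y_{D_j}(\omega)+Y_{D_j}(\omega'))\le K_0T^{n-1}.
\]
On this event the losses in Lemma~\ref{lem:exchange} are at most $C_1T^{n-1}$ for every $D_j$.

The numbers $\Sigma_j=S_{D_j}(\omega)+S_{B_T\setminus D_j}(\omega')$ go from at most $a'T^n$ to at least $a''T^n$, in steps of size at most $T^{n-1}$. So there are a deterministic $j$ and a subevent $\mathcal E$, of $\mu\otimes\mu$-probability at least $e^{-CT^{n-1}}$, on which
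\[
 aT^n+C_1T^{n-1}\le\Sigma_j\le aT^n+(C_1+1)T^{n-1}.
\]
Apply Lemma~\ref{lem:exchange} with $D=D_j$. On $\mathcal E$ we have $S_T(\omega^\sharp)\ge aT^n$ and
\[
 S_T(\omega^\flat)\ge S_T(\omega)+S_T(\omega')-aT^n-CT^{n-1}.
\]
With $\Phi=\one\{S_T\ge aT^n\}$ and $\Phi'=e^{\lambda S_T}$ we obtain
\[
 \P\{S_T\ge aT^n\}\,Z_T(\lambda)\ge Z_T(\lambda)^2e^{-\lambda aT^n-CT^{n-1}}\,(\mu\otimes\mu)(\mathcal E).
\]
Proposition~\ref{prop:surface} completes the proof.
\end{proof}

\subsection{The rate function and the one-parameter case}\label{app:ldp}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Since $\Lambda(0)=0$, $\Lambda'_+(0)=a_0$ and $\Lambda'_+(\infty)=1$, the function $I$ is finite, continuous, positive and strictly increasing on $(a_0,1)$. The upper bound is \eqref{eq:chernoff}.

For the lower bound, note that all but countably many $a\in(a_0,1)$ are of one of two kinds. Either $a=\Lambda'(\lambda)$ at a point of differentiability, or $a$ is interior to some $[\Lambda'_-(\lambda),\Lambda'_+(\lambda)]$. In the first case, \eqref{eq:lln} and a change of measure give
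\[
 \liminf_{T\to\infty}T^{-n}\log\P\{S_T\ge a'T^n\}\ge-I(a)\qquad\text{for all }a'<a .
\]
In the second case $n\ge2$ by Lemma~\ref{lem:nocorner}, and Lemma~\ref{lem:corner} gives the same bound. Let $a\downarrow a'$ and use the continuity of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
An affine piece of $I$ would be a corner of $\Lambda$, which Lemma~\ref{lem:nocorner} excludes. Choose $\lambda$ with $\Lambda'(\lambda)=a$. By \eqref{eq:chernoff} and Theorem~\ref{thm:ldp}, $\P\{\mathcal E\mid S_T\ge aT\}\le e^{o(T)}\mu_{T,\lambda}(\mathcal E)$ for every event $\mathcal E$. Now apply \eqref{eq:lln}.
\end{proof}

\subsection{The multi-parameter case}\label{app:multi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\in(0,1/2)$ and let $u\ge u_0(\delta)$, as in Proposition~\ref{prop:contour}. We claim that at every point of differentiability $\lambda\in(0,2\lambda_*u^2)$,
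\begin{equation}\label{eq:gap}
 \Lambda'(\lambda)\notin(\delta,1-\delta).
\end{equation}
Suppose that $a=\Lambda'(\lambda)\in(\delta,1-\delta)$. By \eqref{eq:lln} and Proposition~\ref{prop:contour}, there is $K'$ such that $A_T$ is $(\delta,K')$-condensed with $\mu_{T,\lambda}$-probability tending to one. Let $V$ be the approximating set.

Take $T$ divisible by $M$ and split $B_T$ into $M^n$ equal cubes $Q$. The discrete Poincar\'e inequality gives $\sum_Q\min\{|Q\cap V|,|Q\setminus V|\}\le C(T/M)|\partial V|$. Hence
\[
 T^{-n}\sum_Q\min\{S_Q,|Q|-S_Q\}\le\delta+CK'/M .
\]
By \eqref{eq:lln}, the left side tends to $\min\{a,1-a\}>\delta$ in probability. For large $M$ this is a contradiction, and \eqref{eq:gap} follows.

Let $\lambda_c$ minimize the convex function $\Lambda(\lambda)-\lambda/2$. By Lemma~\ref{lem:pressure}, $\lambda_c\sim\lambda_*u^2$ and $\Lambda(\lambda_c)=o(u^2)$. At points of differentiability, $\Lambda'\le1/2$ to the left of $\lambda_c$ and $\Lambda'\ge1/2$ to the right. So \eqref{eq:gap} yields $a_-\le\delta$ and $a_+\ge1-\delta$. As $\delta$ was arbitrary, $a_-\to0$ and $a_+\to1$.

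The last assertion follows from \eqref{eq:chernoff} and Lemma~\ref{lem:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
We may assume $\delta<\min\{a,1-a\}$. Take $u\ge u_0(\delta)$ so large that $a\in(a_-,a_+)$ and $\lambda_c\le2\lambda_*u^2$. By \eqref{eq:chernoff} and Lemma~\ref{lem:corner},
\[
 \P\{\mathcal E\mid S_T\ge aT^n\}\le e^{CT^{n-1}}\mu_{T,\lambda_c}(\mathcal E)
\]
for every event $\mathcal E$. Since $I$ is strictly increasing, the conditional probability of $S_T>(1-\delta)T^n$ is at most $e^{-cT^n}$. Apply Proposition~\ref{prop:contour} with $K=C+2$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

Only ($\mathbf G_1$)--($\mathbf G_2$) are assumed here. The first lemma shows that a small lift repairs most of the sojourn lost by changing the noise.

\begin{lemma}[Repair]\label{lem:repair}
Let $0<\eta\le1$ and $x\in\Z^n$. Let $\omega,\omega'$ agree outside a set $J$ of cells, and let $h$ be slow with $h_x\ge\eta\psi(x-k)$ for all $k\in J$. Then the set of $t\in Q_x$ at which $g*\omega\ge\bm b$ holds and $g*(\omega'+h\bm v)\ge\bm b$ fails has measure at most
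\[
 C\sum_{k\in J}\psi(x-k)\big(\|\omega-\omega'\|_k/\eta\big)^\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, on this set $|g*(\omega-\omega')|>h_x$. By Markov's inequality, its measure is at most $\min\{1,\sum_ky_k\}\le\sum_ky_k^\eps$, where
\[
 y_k=h_x^{-1}\int_{Q_x}|g*((\omega-\omega')\one_{Q_k})|\le C\psi(x-k)^{1/\eps}\,\|\omega-\omega'\|_k/\eta .
\]
The last inequality uses $(1+|x-k|)^{-p'}\le C\psi(x-k)^{1+1/\eps}$.
\end{proof}

We call the measure of this set the \emph{loss} in the cell $x$. The lemma will mostly be applied as follows. Suppose that every cell $k$ has an \emph{owner} $i(k)$ and that configurations $\omega^i$ are given. Their \emph{patchwork} equals $\omega^{i(k)}$ on $Q_k$. A pair $(x,k)$ with $i(x)\ne i(k)$ is a \emph{seam pair}. The \emph{$\eta$-lift} of the partition is
\begin{equation}\label{eq:etalift}
 h_x=\eta\max_{k:\,i(k)\ne i(x)}\psi(x-k)\le\eta\sum_{k:\,i(k)\ne i(x)}\psi(x-k).
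\end{equation}
It is slow: if $i(y)=i(x)$, use that $\psi_k$ is slow, and otherwise $h_y\ge\eta\psi(x-y)$. Lemma~\ref{lem:repair} thus applies in each cell $x$ to $\omega^{i(x)}$ and the patchwork.

\begin{lemma}[Local moments]\label{lem:local}
There is $c_0>0$ such that, for every profile $\lambda$ and all weights $c_k\in[0,c_0]$,
\[
 \E_{\mu_\lambda}\exp\Big(u^2\sum_kc_k\|\omega\|_k^2\Big)\le\exp\Big(Cu^2\sum_k\sqrt{c_k}\Big).
\]
Consequently, for finite $D$,
\begin{equation}\label{eq:Ytail}
 \E_{\mu_\lambda}Y_D\le C|\partial D|,\qquad\mu_\lambda\{Y_D>y\}\le e^{Cu^2|\partial D|-cu^2y}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in L^2$ put $\Phi(f)=u^{-2}\log\E\exp\sum_x\lambda_xs_x(\omega+f)$. By the Cameron--Martin formula,
\begin{equation}\label{eq:laplace}
 \E_{\mu_\lambda}e^{u^2\langle f,\omega\rangle}=\exp\big\{u^2\big(\Phi(f)-\Phi(0)+\tfrac12|f|_2^2\big)\big\}.
\end{equation}
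So $\Phi$ is smooth and $\Phi+\frac12|\cdot|_2^2$ is convex. Let $N_*$ be the supremum, over $f$ and $k$, of the derivative of $\Phi$ at $f$ in the direction $\psi_k\bm v$. Convexity gives
\[
 N_*\le\sup_{f,k}\{\Phi(f+\psi_k\bm v)-\Phi(f)\}+C ,
\]
and $N_*$ is finite because $\Phi$ is bounded. Integrating the derivative, for summable $t_k\ge0$,
\begin{equation}\label{eq:lip}
 \Phi\Big(f+\sum_kt_k\psi_k\bm v\Big)\le\Phi(f)+N_*\sum_kt_k .
\end{equation}

Choose $r$ with $3\sum_{|y|>r}\psi(y)\le\frac12$, and put $h=3\sum_{|y-k|>r}\psi(y-k)\psi_y$. By \eqref{eq:lift}, $g*(\psi_k\bm v)\le g*(h\bm v)$ on all cells farther than $r$ from $k$. Each $s_x$ is a non-decreasing function of the field and takes values in $[0,1]$. Hence
\[
 \Phi(f+\psi_k\bm v)\le\bar\lambda(2r+1)^n+\Phi(f+h\bm v)\le C+\Phi(f)+N_*/2 .
\]
It follows that $N_*\le C$.

Write $f_k=f\one_{Q_k}$. By Cauchy--Schwarz, $|g*f|\le C\sum_k|f_k|_2\,\psi_k$. So \eqref{eq:lift}, monotonicity and \eqref{eq:lip} give $\Phi(f)-\Phi(0)\le C\sum_k|f_k|_2$.

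We may assume that finitely many $c_k$ are non-zero. In \eqref{eq:laplace} take $f_k=u^{-1}\sqrt{2c_k}\,\mathsf T^*\zeta_k$, with independent standard Gaussian $\zeta_k$, and average over them. The left side becomes the expectation in the statement. The right side is at most
\[
 \prod_k\E\exp\big(Cu\sqrt{c_k}\,\chi+c_k\chi^2\big),\qquad\chi=|\mathsf T^*\zeta_0|_2 .
\]
Since $\chi$ has a Gaussian tail, each factor is at most $e^{Cu^2\sqrt{c_k}}$ if $c_0$ is small.

Finally, take $c_k=c\,c_k^D$ and use \eqref{eq:weights}. This gives $\E_{\mu_\lambda}e^{cu^2Y_D}\le e^{Cu^2|\partial D|}$, which implies \eqref{eq:Ytail}.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $D$ be finite, and let $h$ be the $1$-lift of the partition $\{D,D^c\}$. For independent $\omega,\omega'\sim\P$, put $Y=Y_D(\omega)+Y_D(\omega')$ and
\[
 \omega^\sharp=\omega\one_D+\omega'\one_{D^c}+h\bm v,\qquad\omega^\flat=\omega'\one_D+\omega\one_{D^c}+h\bm v .
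\]
For each of $\omega^\sharp$ and $\omega^\flat$, the total loss over all cells is at most $CY$. Moreover, for measurable $\Phi,\Phi'\ge0$,
\[
 \E\Phi(\omega)\,\E\Phi'(\omega')\ge\E\big[\Phi(\omega^\sharp)\Phi'(\omega^\flat)e^{-Cu^2Y}\big].
\]
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:repair} with $y^\eps\le1+y$. For the second, exchanging the noises on $D^c$ preserves $\P\otimes\P$. For each patchwork $\tilde\omega$, the shift by $h\bm v$ contributes the Cameron--Martin factor $\exp(-u^2\langle h\bm v,\tilde\omega\rangle-\frac12u^2|h\bm v|_2^2)$. It is at least $e^{-Cu^2Y}$, because $h_k\le\min\{1,c_k^D\}$.
\end{proof}

\begin{proposition}\label{prop:surface}
For every profile $\lambda$ and finite $D$,
\begin{equation}\label{eq:mult}
 |\log Z(\lambda)-\log Z(\lambda\one_D)-\log Z(\lambda\one_{D^c})|\le Cu^2|\partial D| .
\end{equation}
There is a convex function $\Lambda\ge0$ with $|\log Z_T(\lambda)-\Lambda(\lambda)T^n|\le Cu^2T^{n-1}$ for $0\le\lambda\le\bar\lambda u^2$. It satisfies $\Lambda'_+(0)=a_0$, $\Lambda'_+(\infty)=1$ and
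\begin{equation}\label{eq:shift}
 \Lambda(\lambda)\ge\lambda\,\P\{\bm X(0)\ge u(\bm b-G\bm y)\}-\tfrac12u^2|\bm y|^2,\qquad\bm y\in\R^m .
\end{equation}
\end{proposition}

\begin{proof}
Given profiles $\lambda,\lambda'$, let $\lambda^\sharp,\lambda^\flat$ be obtained by exchanging them on $D^c$. Lemma~\ref{lem:exchange}, Jensen's inequality and \eqref{eq:Ytail} give
\[
 Z(\lambda^\sharp)Z(\lambda^\flat)\ge Z(\lambda)Z(\lambda')\,\E_{\mu_\lambda\otimes\mu_{\lambda'}}e^{-Cu^2Y}\ge Z(\lambda)Z(\lambda')e^{-Cu^2|\partial D|}.
\]
The exchange is an involution, so the reverse bound holds as well. With $\lambda'=0$ this is \eqref{eq:mult}.

Remove cubes of side $T$ from $B_{MT}$ one at a time. This gives $|\log Z_{MT}-M^n\log Z_T|\le Cu^2M^nT^{n-1}$. Interchanging $M$ and $T$, we get
\[
 |T^{-n}\log Z_T-M^{-n}\log Z_M|\le Cu^2(T^{-1}+M^{-1}).
\]
Hence the limit $\Lambda$ exists, with the stated error.

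Inequality \eqref{eq:shift} follows from (E1) and (E3) for the law of $\omega+\bm y\one_{B_T}$. With $\bm y=r\bm v$ and $r\to\infty$ it gives $\Lambda'_+(\infty)=1$, since $S_T\le T^n$. With $\bm y=\bm0$ it gives $\Lambda'_+(0)\ge a_0$.

Conversely, bound the indicator of $\{\bm x\ge u\bm b\}$ by a Lipschitz function $\varphi$ with $\E\varphi(\bm X(0))\le a_0+\delta$. The functional $\int_{B_T}\varphi(\bm X)$ of the noise has Lipschitz constant $O(T^{n/2})$. Gaussian concentration gives $\Lambda(\lambda)\le(a_0+\delta)\lambda+O(\lambda^2)$, so $\Lambda'_+(0)=a_0$.
\end{proof}

\section{Technical estimates}\label{app:tech}

We now assume ($\mathbf G_1$)--($\mathbf G_3$) and $0\le\lambda\le2\lambda_*u^2$. The two phases are the constant noises $q\bm v_*$, $q\in\{0,1\}$.

For a law $\nu$ of finite entropy, a finite set $D$ and $\eta\in(0,1]$, define
\begin{gather*}
 F_\nu(D)=\lambda\E_\nu S_D-H_D(\nu),\qquad\Theta(y)=\eta(1+y)+(y/\eta)^\eps,\\
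 \theta^q_k=\E_\nu\Theta(\|\omega-q\bm v_*\|_k),\qquad\bar\theta^q(D)=\frac1{|D|}\sum_{k\in D}\theta_k^q,\\
 \cC^q(D)=\sum_{x\in D,\,k\notin D}\psi(x-k)(\theta_x^q+\theta_k^q).
\end{gather*}
The function $\Theta$ is increasing and subadditive, and $\sup_k\theta_k^q<\infty$ by (E4). The quantities $\cC^q(D)$ and $\bar\theta^q(D)$ measure how far the noise is from phase $q$, near the boundary of $D$ and on average over $D$.

\subsection{Free energy of a set of arbitrary shape}

\begin{lemma}[Covering]\label{lem:cover}
For every finite non-empty $D$ and $q\in\{0,1\}$,
\[
 F_\nu(D)\le\Lambda(\lambda)|D|+Cu^2\big(\cC^q(D)+\bar\theta^q(D)|\partial D|\big).
\]
\end{lemma}

\begin{proof}
We drop the index $q$ and write $\bar\theta=\bar\theta^q(D)$. Let $(z_i,t_i)$ be a Poisson process of unit intensity on $\Z^n\times(0,\infty)$. Call $D+z_i$ a \emph{leaf}, arriving at time $t_i$. The owner $i(x)$ of a cell $x\in B_M$ is the first leaf that covers it. Then $x-z_{i(x)}$ is uniform on $D$.

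Given the leaves, let the $\omega^i$ be independent, with $\omega^i$ distributed as $\nu$ translated by $z_i$. The complement of $B_M$ has one further owner, carrying an independent noise of law $\P$. Let $\omega$ be the patchwork and $h$ the $\eta$-lift.

Given the leaves, (E2) bounds the entropy of $\omega$ by $\sum_{x\in B_M}H_{x-z_{i(x)}}$. The mean of this sum is $M^nH_D(\nu)/|D|$. Similarly,
\[
 \E\sum_{x\in B_M}s_x(\omega^{i(x)})=M^n\E_\nu S_D/|D| .
\]
Apply (E1) to the conditional law of $\omega+h\bm v$, and average over the leaves. We estimate the loss by Lemma~\ref{lem:repair}, and the entropy of the lift by (E3) and \eqref{eq:etalift}. Since the set of seam pairs is symmetric, the result is
\begin{equation}\label{eq:cover}
 \log Z_M(\lambda)\ge\frac{M^n}{|D|}F_\nu(D)-Cu^2\sum_{x,k}\psi(x-k)\,J(x,k),
\end{equation}
where
\[
 J(x,k)=\E\Big[\Theta(\|\omega^{i(k)}-q\bm v_*\|_k)+\Theta(\|\omega^{i(x)}-q\bm v_*\|_k);\ i(x)\ne i(k)\Big].
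\]
Pairs with exactly one point in $B_M$ contribute $O(M^{n-1})$ to \eqref{eq:cover}.

Let $x,k\in B_M$ and $j=k-x$. Put $\Delta_j=\{y\in D:y+j\notin D\}$. The first leaf covering at least one of $x,k$ has its position $z$ uniform on a set of size at least $|D|$. If $(x,k)$ is a seam pair, this leaf covers exactly one of the two cells. By the Poisson property, the other cell then has a uniform position in its own leaf.

If the first leaf covers only $x$, then $y=x-z\in\Delta_j$, and the two terms of $J$ have conditional means $\bar\theta$ and $\theta_{y+j}$. If it covers only $k$, then $y=k-z\in\Delta_{-j}$, and the conditional means are $\theta_y$ and
\[
 \frac1{|D|}\sum_{y'\in D}\theta_{y'+j}\le\bar\theta+\frac1{|D|}\sum_{y'\in\Delta_j}\theta_{y'+j}.
\]
Therefore
\[
 |D|\,J(x,k)\le\sum_{y\in\Delta_j}(2\theta_{y+j}+\bar\theta)+\sum_{y\in\Delta_{-j}}(\theta_y+\bar\theta).
\]
Multiply by $\psi(j)$ and sum over $j$. By \eqref{eq:weights}, the sum is at most $C(\cC^q(D)+\bar\theta|\partial D|)$. Divide \eqref{eq:cover} by $M^n$ and let $M\to\infty$.
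\end{proof}

\subsection{The cost of an interface}
For a configuration $\omega$ and a measurable set $A$, define the local energy
\begin{equation}\label{eq:energy}
 e_k(\omega,A)=\min_{q\in\{0,1\}}\sum_{|y-k|\le1}\Big(\|\omega-q\bm v_*\|_y^2+|\mes(A\cap Q_y)-q|\Big).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $f\in L^2$, let $h:\Z^n\to[0,2]$ be summable, and let $A\subset\{g*(f+h\bm v)\ge\bm b\}$ be bounded and measurable. Then
\[
 \lambda_*\mes A\le\tfrac12|f|_2^2-c\sum_ke_k(f,A)+C\sum_kh_k .
\]
\end{lemma}

\begin{proof}
First let $h=0$. Put $\gamma=g^\top\bm w$ and $\phi(s)=\int_A\gamma(t-s)\,dt$. By \eqref{eq:kkt},
\[
 \langle f,\phi\rangle=\int_A\bm w^\top(g*f)\ge2\lambda_*\mes A .
\]
Completing the square,
\[
 \tfrac12|f|_2^2-\lambda_*\mes A\ge\tfrac12|f-\phi|_2^2+\tfrac12\big(2\lambda_*\mes A-|\phi|_2^2\big).
\]
We have $|\hat\gamma|^2=\hat\rho$ and $\hat\rho(0)=2\lambda_*$. By Plancherel's theorem and ($\mathbf G_3$), the last bracket is at least $c\mathcal P$, where
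\[
 \mathcal P=\int|\hat\one_A(\xi)|^2\min\{1,|\xi|^2\}\,d\xi .
\]
Since $\hat\gamma$ is bounded and Lipschitz with $\hat\gamma(0)=\bm v_*$, Plancherel's theorem also gives
\[
 |\phi-\bm v_*\one_A|_2^2+\iint_{|s-t|\le3}|\one_A(s)-\one_A(t)|^2\,ds\,dt\le C\mathcal P .
\]
Let $Q_k^*$ be the union of the cells in \eqref{eq:energy}. Then
\begin{align*}
 e_k(f,A)&\le C\int_{Q_k^*}|f-\bm v_*\one_A|^2+C\min_q\int_{Q_k^*}|\one_A-q|\\
 &\le C\int_{Q_k^*}|f-\bm v_*\one_A|^2+C\iint_{Q_k^*\times Q_k^*}|\one_A(s)-\one_A(t)|^2 .
\end{align*}
Summing over $k$ gives $\sum_ke_k(f,A)\le C(|f-\phi|_2^2+\mathcal P)$, which proves the case $h=0$.

In general, apply this case to $f'=f+h\bm v$. We have $\frac12|f'|_2^2\le\frac12|f|_2^2+C\sum_kh_k\|f'\|_k$ and $\|f'\|_k\le C+e_k(f',A)^{1/2}$. So the additional term is at most $C\sum_kh_k+\frac c2\sum_ke_k(f',A)$. Finally, $\sum_ke_k(f,A)\le2\sum_ke_k(f',A)+C\sum_kh_k$.
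\end{proof}

From now on $e_k=e_k(\omega\one_{B_T},A_T)$, where $A_T=\{t\in B_T:g*\omega(t)\ge\bm b\}$.

\begin{lemma}[Interface layer]\label{lem:layer}
Partition $B_T$ into sets of cells $D_0,D_1,D_*$. Let $U$ be a set of cells at distance at least $2$ from $D_0\cup D_1$. Then
\begin{align*}
 F_\nu(D_*)\le{}&(\lambda-\lambda_*u^2)_+|D_*|-cu^2\,\E_\nu\sum_{k\in U}e_k\\
 &+Cu^2\big(\cC^0(D_0)+\cC^1(D_1)+\cC^0(B_T)+u^{-\eps/2}|D_*|\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal K$ denote the last bracket. Form the patchwork $\omega^\circ$ in which $D_*$, $D_1$, $D_0$ and $B_T^c$ are owned by $\omega$, $\bm v_*$, $\bm0$ and $\bm 0$, resp. Let $h$ be its $\eta$-lift. On $A^\circ=(A_T\cap D_*)\cup D_1$ the field of the owner is at least $\bm b$. By Lemma~\ref{lem:repair}, the expected loss on $A^\circ$ in passing to $\omega^\circ+h\bm v$ is at most $C\mathcal K$. Here we use $\|\bm v_*\|_k\le\|\omega\|_k+\|\omega-\bm v_*\|_k$ when the two owners are $\bm v_*$ and $\bm0$. Also $\sum_kh_k\le C\mathcal K$.

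By (E4), write $\omega=f+\zeta$ on $D_*$. Put $f^\circ=f\one_{D_*}+\bm v_*\one_{D_1}$ and $h'=u^{-1/2}\max_{k\in D_*}\psi_k$. Since $\E\|\zeta\|_k^2=Cu^{-2}$, Lemma~\ref{lem:repair} shows that passing from $\omega^\circ+h\bm v$ to $f^\circ+(h+h')\bm v$ adds an expected loss of at most $Cu^{-\eps/2}|D_*|$. Also $\sum_kh'_k\le Cu^{-1/2}|D_*|$.

Thus the set $A'=A^\circ\cap\{g*(f^\circ+(h+h')\bm v)\ge\bm b\}$ satisfies $\E\mes(A^\circ\setminus A')\le C\mathcal K$. Lemma~\ref{lem:energy} gives
\[
 \lambda_*(\E_\nu S_{D_*}+|D_1|)\le u^{-2}H_{D_*}(\nu)+\lambda_*|D_1|-c\,\E\sum_{k\in U}e_k(f^\circ,A')+C\mathcal K .
\]
On the cells within distance $1$ of $U$, the configurations $\omega\one_{B_T}$ and $f^\circ$ differ by $\zeta\one_{D_*}$, and $A_T$ coincides with $A^\circ$. Hence $\E\sum_Ue_k\le2\E\sum_Ue_k(f^\circ,A')+C\mathcal K$. Multiplying by $u^2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:pressure}
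For $0\le\lambda\le2\lambda_*u^2$ we have $|\Lambda(\lambda)-(\lambda-\lambda_*u^2)_+|\le Cu^{2-\eps/2}$.
\end{lemma}

\begin{proof}
For the upper bound, use Lemma~\ref{lem:layer} with $\nu=\mu_{T,\lambda}$, $D_*=B_T$, $U=\emptyset$ and $\eta=1$. Then $\log Z_T(\lambda)\le F_\nu(B_T)$, and $\cC^0(B_T)=O(T^{n-1})$ by \eqref{eq:Ytail}.

For the lower bound, use $\Lambda\ge0$ and \eqref{eq:shift} with $\bm y=\bm v_*+u^{-1/2}\bm v$. The probability there is at least $1-C/u$.
\end{proof}

\subsection{The contour estimate}

\begin{proposition}\label{prop:contour}
Let $n\ge2$ and $\delta\in(0,1/2)$. There is $u_0(\delta)$ with the following property. For $u\ge u_0(\delta)$, $0\le\lambda\le2\lambda_*u^2$ and $K>0$, there is $K'$ such that, for all large $T$,
\[
 \mu_{T,\lambda}\big\{\delta T^n\le S_T\le(1-\delta)T^n,\ A_T\text{ is not }(\delta,K')\text{-condensed}\big\}\le e^{-KT^{n-1}} .
\]
\end{proposition}

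\begin{proof}
Write $\mu=\mu_{T,\lambda}$. Depending only on $\delta$, we shall choose a small $\kappa$, a small $\beta$, a large multiple $L$ of $12$, and then $u_0$, in this order. Put
\[
 \eta=\kappa^{3/2},\qquad\kappa'=\kappa^{1+1/(4n)} .
\]
The constants $c,C,C_0$ do not depend on these choices.

Rounding $T$ up to a multiple of $L$ changes $S_T$ and $\log Z_T$ by $O(T^{n-1})$. After halving $\delta$ and increasing $K$, we may therefore assume that $L$ divides $T$. Put $N=(T/L)^n$.

Let $\mathcal G$ be the event that $\delta T^n\le S_T\le(1-\delta)T^n$ and
\begin{equation}\label{eq:good}
 \sum_{k\in B_T}\|\omega\|_k^2\le C_0T^n,\qquad Y_{B_T}\le K_0T^{n-1}.
\end{equation}
By Lemma~\ref{lem:local}, for suitable $C_0$ and $K_0=K_0(K)$, the bounds \eqref{eq:good} fail with probability at most $e^{-(K+1)T^{n-1}}$.

\medskip\noindent\emph{Step 1: blocks and contours.}
A \emph{block} is a closed cube $Lz+[0,L]^n$, $z\in\Z^n$, and consists of $L^n$ cells. Let $z^*$ be the union of the $3^n$ blocks touching the block $z$. Call $z$ \emph{bad} if $\sum_{k\in z^*}e_k>\kappa L^{n-1}$. The \emph{contours} are the connected components of the union of the sets $z^*$ over all bad $z$. They lie within three blocks of $B_T$. If $\cL$ is a union of contours and $\#\cL$ is its number of blocks, then
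\begin{equation}\label{eq:peierls}
 \sum_{k\in\cL}e_k\ge9^{-n}\kappa L^{n-1}\,\#\cL .
\end{equation}

Label each cell by a minimizing $q$ in \eqref{eq:energy}. Neighbouring cells $k,k'$ with different labels satisfy $e_k+e_{k'}\ge1$. Let $z$ be a block that is not bad. Then $z^*$ contains at most $2n\kappa L^{n-1}$ edges joining different labels. By the isoperimetric inequality in a cube, all but $C\kappa^{n/(n-1)}L^n$ cells of $z^*$ have the same label $\sigma(z)$. For small $\kappa$, touching blocks that are not bad have the same $\sigma$.

On a cell with label $\sigma(z)$ we have $\|\omega\one_{B_T}-\sigma(z)\bm v_*\|_k\le e_k^{1/2}$. On any other cell the bound is $C+e_k^{1/2}$. By concavity, the average of $\Theta(\|\omega\one_{B_T}-\sigma(z)\bm v_*\|_k)$ over $k\in z$ is at most
\[
 C\big(\eta+\eta^{-\eps}\kappa^{n/(n-1)}+\eta^{-\eps}L^{-\eps/2}\big).
\]
The first two terms are at most $\kappa'$. So, for large $L$,
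\begin{equation}\label{eq:pure}
 \sum_{k\in z}\Big(\Theta(\|\omega\one_{B_T}-\sigma(z)\bm v_*\|_k)+|\mes(A_T\cap Q_k)-\sigma(z)|\Big)\le C\kappa'L^n .
\end{equation}
Since $\kappa'/\kappa\to0$ as $\kappa\to0$, comparison of \eqref{eq:peierls} and \eqref{eq:pure} will show that seams are cheaper than interfaces.

\medskip\noindent\emph{Step 2: skeletons.}
The \emph{size} of a contour is its diameter divided by $L$. It is an integer, and at most the number of blocks of the contour. Fix an integer $R\ge1$. Let $\cL=\cL_R$ be the union of the contours of size at least $R$, and call the other contours \emph{small}.

The \emph{hull} of a small contour is the complement of the unbounded component of its complement. Hulls are nested or disjoint. They do not meet $\cL$, since a contour inside a hull has no greater size. As $n\ge2$, the boundary of a hull is connected, by the unicoherence of $\R^n$. The blocks touching a hull from outside belong to no contour, and therefore all have the same $\sigma$.

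Define $\bar\sigma$ on the blocks of each maximal hull to be this common value. On all other blocks not in $\cL$, put $\bar\sigma=\sigma$. Then touching blocks not in $\cL$ have the same $\bar\sigma$. A block not in $\cL$ that touches $\cL$ is not bad and has $\bar\sigma=\sigma$. Call $(\cL,\bar\sigma)$ the \emph{skeleton at scale $R$}. Given $\cL$, there are at most $2^{3^n\#\cL}$ possibilities for $\bar\sigma$. Let $V_q$ be the union of the blocks of $B_T$ with $\bar\sigma=q$.

\medskip\noindent\emph{Step 3: the first scale with too many contours.}
Let $K_1$ be a large constant, to be chosen after $u$ and $K$. Put
\[
 m_R=\max\{\beta e^{-R}N,\ K_1T^{n-1}\}.
\]
Let $R_T=O(\log T)$ be the first $R$ with $m_R=K_1T^{n-1}$. For large $T$ we have $R_T\ge2$.

Suppose that $2\le R\le R_T$ and $\#\cL_s<m_s$ for all $s<R$. Then there are fewer than $\beta e^{-s}N$ contours of each size $s<R$. So the hulls at scale $R$ have total volume at most
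\begin{equation}\label{eq:hulls}
 \sum_{s\ge1}(sL)^n\beta e^{-s}N\le C\beta T^n ,
\end{equation}
and $\cL_R\subset\cL_1$ has volume at most $\beta T^n$. Together with \eqref{eq:pure}, this gives, for small $\kappa$ and $\beta$,
\begin{equation}\label{eq:approx}
 \mes(A_T\triangle V_1)\le C(\kappa'+\beta)T^n\le\delta T^n/4 .
\end{equation}
On $\mathcal G$ it follows that
\begin{equation}\label{eq:both}
 |V_0|\ge\delta T^n/2,\qquad|V_1|\ge\delta T^n/2 .
\end{equation}

If $\#\cL_s<m_s$ for all $s\le R_T$, use \eqref{eq:approx} at scale $R_T$. The sets $V_0$ and $V_1$ do not touch, so $|\partial V_1|\le2n(L^{n-1}K_1+1)T^{n-1}$. Thus $A_T$ is $(\delta,K')$-condensed with $K'=2n(L^{n-1}K_1+1)$.

It remains to bound $\mu(\mathcal E_R)$ for $1\le R\le R_T$, where
\[
 \mathcal E_R=\mathcal G\cap\{\#\cL_s<m_s\text{ for all }s<R\}\cap\{\#\cL_R\ge m_R\}.
\]

\medskip\noindent\emph{Step 4: cutting around a fixed skeleton.}
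Fix $R$ and a possible skeleton $(\cL,\bar\sigma)$ at scale $R$. Let $\dist(k,\cL)$ be the distance in $\Z^n$ from $k$ to the cells of $\cL$, and put
\[
 c_k=(L+\dist(k,\cL))^{-3n},\qquad\mathcal F=\Big\{\sum_kc_k\|\omega\|_k^2\le\#\cL\Big\}.
\]
Then $\sum_k\sqrt{c_k}\le CL^{-n/2}\#\cL$. For large $L$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:far}
 \mu(\mathcal F^c)\le e^{-u^2\#\cL/2}.
\end{equation}
Let $\mathcal E$ be the event that $\mathcal E_R\cap\mathcal F$ occurs and the skeleton is $(\cL,\bar\sigma)$. Assume $\mu(\mathcal E)>0$, and let $\nu=\mu(\cdot\mid\mathcal E)$.

For an integer $j\in[L/4,L/3]$, put
\[
 D_*=\{k\in B_T:\dist(k,\cL)\le j\},\qquad D_q=V_q\setminus D_* .
\]
These sets are deterministic and partition $B_T$. Every block of $V_q$ keeps its central part, so $|D_q|\ge3^{-n}|V_q|$. Also
\begin{equation}\label{eq:sizes}
 |D_*|\le(2L)^n\#\cL,\qquad|\partial D_q|\le C(L^{n-1}\#\cL+T^{n-1}).
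\end{equation}

We claim that, if $D_q\neq\emptyset$,
\begin{equation}\label{eq:bulk}
 \bar\theta^q(D_q)\le C\kappa' .
\end{equation}
Blocks of $V_q$ outside the hulls contribute at most $C\kappa'$, by \eqref{eq:pure}. If $R=1$ there are no hulls. If $R\ge2$, use $\Theta(\|\omega-q\bm v_*\|_k)\le C\eta^{-\eps}(1+\|\omega\|_k)$. By Cauchy--Schwarz, \eqref{eq:good}, \eqref{eq:hulls} and \eqref{eq:both}, the hulls contribute at most $C\eta^{-\eps}\beta^{1/2}/\delta$. This is at most $\kappa'$ for small $\beta$, which proves \eqref{eq:bulk}.

Next we claim that, for some $j$,
\begin{equation}\label{eq:seam}
 \cC^0(D_0)+\cC^1(D_1)+\cC^0(B_T)\le C\kappa'L^{n-1}\#\cL+C\eta^{-\eps}K_0T^{n-1}.
\end{equation}
Pairs with one point outside $B_T$ contribute at most $C\eta^{-\eps}\E_\nu Y_{B_T}$, which gives the last term. Now let $x\in D_q$ and $k\in B_T\setminus D_q$. If $k\in D_{1-q}$, every path of touching cells from $x$ to $k$ meets $\cL$.

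Suppose that $|x-k|\ge L/4$. Both points are within $|x-k|+L$ of $\cL$. So the sum of $\psi(x-k)$ over such pairs with one endpoint $y$ fixed is at most $Cc_y$. On $\mathcal F$, these pairs contribute at most
\[
 C\eta^{-\eps}\sum_yc_y(1+\E_\nu\|\omega\|_y^2)\le C\eta^{-\eps}\#\cL ,
\]
which is at most $\kappa'L^{n-1}\#\cL$ for large $L$.

Suppose that $|x-k|<L/4$. A shortest path from $x$ to $k$ then avoids $\cL$. Hence $k\in V_q\cap D_*$, and both points lie in blocks that touch $\cL$ and have $\sigma=q$. The pair occurs only if $\dist(k,\cL)\le j<\dist(x,\cL)$, that is, for at most $|x-k|$ values of $j$. There are at least $L/12$ admissible values of $j$, and $\sum_y|y|\psi(y)<\infty$. By \eqref{eq:pure}, the contribution of these pairs, averaged over $j$, is at most
\[
 \frac CL\cdot3^n\#\cL\cdot\kappa'L^n .
\]
This proves \eqref{eq:seam}. Fix such a $j$.

\medskip\noindent\emph{Step 5: the weight of a skeleton.}
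By (E1) and the superadditivity of entropy,
\[
 \log\big(Z_T(\lambda)\mu(\mathcal E)\big)=\lambda\E_\nu S_T-H(\nu)\le F_\nu(D_0)+F_\nu(D_1)+F_\nu(D_*).
\]
Apply Lemma~\ref{lem:cover} to $D_0$ and $D_1$. Apply Lemma~\ref{lem:layer} to $D_*$, with $U$ the set of cells of $\cL$. By Lemma~\ref{lem:pressure}, $(\lambda-\lambda_*u^2)_+\le\Lambda(\lambda)+Cu^{2-\eps/2}$. Using \eqref{eq:peierls} and \eqref{eq:sizes}--\eqref{eq:seam}, we bound the right side by
\[
 \Lambda(\lambda)T^n-u^2L^{n-1}\#\cL\,\big(c\kappa-C\kappa'-CLu^{-\eps/2}\big)+K_2T^{n-1},
\]
where $K_2$ does not depend on $K_1$, $R$, $T$ or the skeleton.

We choose $\kappa$ with $C\kappa'\le c\kappa/4$, then $L$ with $c\kappa L^{n-1}\ge2$, and then $u_0$ with $CLu_0^{-\eps/2}\le c\kappa/4$. By Proposition~\ref{prop:surface}, after increasing $K_2$,
\[
 \mu(\mathcal E)\le e^{-u^2\#\cL+K_2T^{n-1}}.
\]
Together with \eqref{eq:far}, this gives
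\begin{equation}\label{eq:skeleton}
 \mu\big(\mathcal E_R\cap\{\text{the skeleton is }(\cL,\bar\sigma)\}\big)\le2e^{-u^2\#\cL/2+K_2T^{n-1}} .
\end{equation}

\medskip\noindent\emph{Step 6: summation.}
There are at most $NC^s$ possible contours with $s$ blocks, and each contour of $\cL_R$ has at least $R$ blocks. Summing over all skeletons at scale $R$, including the choice of $\bar\sigma$, we get for large $u_0$ and all $R\ge1$
\[
 \sum e^{-u^2\#\cL/4}\le\exp\Big\{N\sum_{s\ge R}(Ce^{-u^2/4})^s\Big\}\le e^{\beta e^{-R}N}\le e^{m_R}.
\]
On $\mathcal E_R$ we have $\#\cL\ge m_R$. So, for $u^2\ge8$, \eqref{eq:skeleton} yields
\[
 \mu(\mathcal E_R)\le2\exp\big\{K_2T^{n-1}-u^2m_R/4+m_R\big\}\le2e^{(K_2-K_1)T^{n-1}} .
\]
Take $K_1=K_2+K+1$ and sum over the $O(\log T)$ values of $R$. Adding the probability that \eqref{eq:good} fails completes the proof.
\end{proof}

\end{document}
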